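\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[hypertexnames=false]{hyperref}

\renewcommand{\thepart}{\Roman{part}}
\numberwithin{section}{part}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\La}{\Lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\dtensor}{\otimes^{\mathbf{L}}}
\newcommand{\nov}[1]{(\!({#1})\!)}
\DeclareMathOperator{\Tot}{Tot}
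\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Finite domination and Novikov rings. Arbitrary complexes]
{Finite domination and Novikov rings.\\ Arbitrary complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  \textsc{H\"uttemann} and \textsc{Quinn} detect $R$-finite domination
  of a bounded complex of finitely generated free
  $R[x^{\pm1},y^{\pm1}]$-modules with eight \textsc{Novikov} rings. We
  remove every hypothesis on the complex. Over a strongly
  $\bZ^n$-graded ring with degree-zero part~$R$, a complex has trivial
  \textsc{Novikov} cohomology exactly when it is approximated by finite
  complexes along maps that factor through finite $R$-complexes. This
  rests on a theorem about maps: a composite of $n+1$ maps with such
  factorisations vanishes over the \textsc{Novikov} rings, and a
  composite of $n$ maps vanishing over the \textsc{Novikov} rings has
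  such a factorisation. Both numbers are optimal. We also determine
  which families of \textsc{Novikov} rings give a valid criterion. For
  $n\geq2$ the rings of all characters together do not.
\end{abstract}

\maketitle

\tableofcontents

\part{Introduction}

\section{The main theorem}

A cochain complex over a ring~$L$ is said to be \emph{$R$-finitely
dominated}, for a subring $R\subseteq L$, when its underlying
$R$-module complex has the homotopy type of a bounded complex of
finitely generated projective modules. Examples come from subgroups of
type~$(FP)$, and from infinite covering spaces dominated by finite $CW$
complexes. \textsc{Ranicki} showed that for $L=R[x^{\pm1}]$ the
property can be tested with the two rings of formal \textsc{Laurent}
series $R\nov{x}$ and $R\nov{x\inv}$ \cite[Theorem~2]{Ran95}. In two
variables, with $R\nov{x,y}=R[\![x,y]\!][(xy)\inv]$, one has:

\begin{theorem}[\textsc{H\"uttemann} and \textsc{Quinn} \cite{HQ2}]
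  \label{thm:HQ}
  A bounded complex~$C$ of finitely generated free modules over
  $L=R[x^{\pm1},y^{\pm1}]$ is $R$-finitely dominated precisely when
  $C\otimes_L\La$ is acyclic for each of the eight rings
  \[\La=R[x^{\pm1}]\nov{y^b},\quad R[y^{\pm1}]\nov{x^a},\quad
    R\nov{x^a,y^b}\qquad(a,b\in\{1,-1\}).\]
\end{theorem}

There is also an iterative criterion~\cite{HQit}.
Theorem~\ref{thm:HQ} has been extended to any number of
variables~\cite{HQn}, and \textsc{H\"uttemann} and \textsc{Steers} have
treated strongly $\bZ$-graded and $\bZ^2$-graded rings \cite{HS1,HS2}.
All these criteria need a finiteness condition on~$C$ over~$L$. This is
unavoidable if the conclusion is to be finite domination, since
acyclicity passes to infinite direct sums. Our aim is to determine what
acyclicity means when nothing is assumed about~$C$.

\medbreak

Let $n\geq1$, and let $L=\bigoplus_{g\in\bZ^n}L_g$ be a unital ring
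which is \emph{strongly graded}: $L_gL_h=L_{g+h}$ for all $g,h$. Put
$R=L_0$. The basic example is
$R[\bZ^n]=R[x_1^{\pm1},\dots,x_n^{\pm1}]$; another is the group ring of
any group mapping onto~$\bZ^n$.

Let $V$ be the space of linear forms on~$\bR^n$. By a \emph{cone} we
mean a convex polyhedral cone $\sigma\subset V$ which is not a linear
subspace. It need not be rational or pointed. We write $\sigma^\circ$
for its relative interior. A set $X\subseteq\bZ^n$ is
\emph{$\sigma$-admissible} if every $\chi\in\sigma$ is bounded below
on~$X$, and $\{g\in X\mid\chi(g)\leq t\}$ is finite for all
$\chi\in\sigma^\circ$ and $t\in\bR$. The \emph{\textsc{Novikov} ring}
of~$\sigma$ is
\[\La_\sigma=\Big\{\sum_g a_g\in\prod_{g\in\bZ^n}L_g\ \Big|\
  \{g\mid a_g\neq0\}\text{ is $\sigma$-admissible}\Big\},\]
with the usual multiplication of series. A \emph{covering} is a finite
set of cones whose relative interiors have union $V\setminus\{0\}$.

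The non-zero cones of a complete fan form a covering; the four
coordinate rays and the four quadrants give the rings of
Theorem~\ref{thm:HQ}. Two opposite rays and the two half-planes they
bound give the iterative criterion. Another covering consists of the
$n+1$ half-spaces $\{\chi\mid\chi(u)\geq0\}$, where $u$ is one of the
unit vectors~$e_i$ or $-\sum_ie_i$.

We call a complex of finitely generated projective modules \emph{of
finite type}, and \emph{finite} if it is also bounded.

\begin{definition}
  \label{def:main}
  Let $f\colon C\to D$ be a map of $L$-module complexes.
  \begin{enumerate}[{\rm(1)}]
  \item The map $f$ is \emph{$R$-finite} if it is homotopic over~$R$ to
    a composite of $R$-linear cochain maps $C\to B\to D$, with $B$ of
    finite type over~$R$.
  \item The map $f$ is \emph{$\sigma$-null} if $f\otimes_L\La_\sigma$
    is null-homotopic over~$\La_\sigma$. It is
    \emph{\textsc{Novikov}-null} if it is $\sigma$-null for all
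    $\sigma$ in some covering.
  \item The complex $C$ is \emph{essentially $R$-finitely dominated} if
    every map $P\to C$ from a finite $L$-complex factors, up to
    homotopy, as $P\to P'\to C$, where $P'$ is a finite $L$-complex and
    $P\to P'$ is $R$-finite.
  \end{enumerate}
\end{definition}

The word ``essentially'' is used as in \textsc{Brown}'s
criterion~\cite{Brown}. For a directed union of finite complexes,
condition~(3) says that each of them is included in a larger one by an
$R$-finite map. For a finite complex it is ordinary finite domination
(Lemma~\ref{lem:essential}). Thus the following result contains
Theorem~\ref{thm:HQ}.

\begin{maintheorem}
  \label{thm:main}
  Let $C$ be any cochain complex of $L$-modules, and let $\cF$ be a
  covering. The following are equivalent:
  \begin{enumerate}[{\rm(a)}]
  \item $C$ is essentially $R$-finitely dominated.
  \item The derived tensor product $C\dtensor_L\La_\sigma$ is acyclic
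    for all $\sigma\in\cF$.
  \end{enumerate}
\end{maintheorem}

One might hope to deduce this from the finite case by writing $C$ as a
filtered colimit of $R$-finitely dominated $L$-complexes. That is
impossible in general (Example~\ref{ex:colimit}). Instead we prove a
version of the criterion for maps.

\begin{theorem}
  \label{thm:maps}
  Let $C_0\xrightarrow{f_1}C_1\to\cdots\xrightarrow{f_r}C_r$ be maps of
  possibly unbounded complexes of projective $L$-modules, with
  composite~$f$.
  \begin{enumerate}[{\rm(1)}]
  \item If $r=n+1$ and every $f_i$ is $R$-finite, then $f$ is
    $\sigma$-null for every cone~$\sigma$.
  \item If $r=n$, every $f_i$ is \textsc{Novikov}-null, and $C_n$ is of
    finite type, then $f$ is $R$-finite.
  \item Both values of~$r$ are optimal for every~$n$, even for finite
    complexes over $R[\bZ^n]$ with $R$ commutative. This remains so if
    the cone in~{\rm(1)}, or a common covering in~{\rm(2)}, is
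    prescribed.
  \end{enumerate}
\end{theorem}

Taking identity maps gives a second extension of Theorem~\ref{thm:HQ},
in the homotopy category rather than the derived category.

\begin{corollary}
  \label{cor:unbounded}
  Let $C$ be a possibly unbounded $L$-complex of finite type, and let
  $\cF$ be a covering. Then $C$ is a homotopy retract over~$R$ of an
  $R$-complex of finite type if and only if $C\otimes_L\La_\sigma$ is
  contractible for all $\sigma\in\cF$.\qed
\end{corollary}

Theorem~\ref{thm:maps}(1) and the implication (a)$\Rightarrow$(b) are
proved in Part~\ref{part:forward}. The comparison of a mapping torus
with its completion used there comes from \cite{Hue,HQ2,HQn}. We work
with the cone of the completion map, a functor that kills finite
$R$-complexes; this is akin to the use of \textsc{Calkin} categories by
\textsc{Efimov}~\cite{Efimov}. The converse statements are proved in
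Part~\ref{part:backward}, where the support estimates adapt the
\textsc{\v Cech} complexes of \cite{HQ2,HQn}. Part~\ref{part:optimal}
deals with optimality.

\section{Relation with $\Sigma$-invariants}

For $0\neq\chi\in V$ write $\La_\chi$ for the \textsc{Novikov} ring of
the ray through~$\chi$. The $\Sigma$-invariants of a complex of finite
type over a group ring are governed by these rings, see~\cite{FGS}.
Their link with finite domination is the following.

\begin{theorem}[{\textsc{Sch\"utz} \cite[Theorem~4.7]{Schuetz}}]
  Let $L=k[G]$ and $R=k[N]$, where $k$ is a ring and $G/N\cong\bZ^n$. A
  bounded complex~$C$ of finitely generated free $L$-modules is
  $R$-finitely dominated exactly when $C\otimes_L\La_\chi$ is acyclic
  for all $\chi\neq0$.
\end{theorem}

So for finite complexes one may test with either cones or characters.
For arbitrary complexes the character sphere is too small, and must be
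enlarged as follows. A \emph{flag} is an orthonormal sequence
$p=(\psi_1,\dots,\psi_r)$ in~$V$, with $1\leq r\leq n$. Put
\[p_k=k\inv\psi_1+k^{-2}\psi_2+\dots+k^{-r}\psi_r\neq0\qquad(k\geq1),\]
and say that $p$ \emph{lies in}~$\sigma$ if $p_k\in\sigma^\circ$ for
all large~$k$. The rings $\La_\sigma$ of the cones in which $p$ lies
form a directed system (\S\ref{sec:cones}); let $\La_p$ be their union.
Flags of length one give the rings~$\La_\chi$. Flags describe
lexicographic orderings, as in \textsc{Robbiano}'s
classification~\cite{Robbiano}, and similar unions of series rings are
studied in~\cite{AK}.

\begin{theorem}
  \label{thm:flags}
  \begin{enumerate}[{\rm(1)}]
  \item A complex $C$ of $L$-modules is essentially $R$-finitely
    dominated if and only if $C\dtensor_L\La_p$ is acyclic for every
    flag~$p$.
  \item No flag can be omitted. For each~$p$ there are a commutative
    domain~$R$ and a module~$F$ over $L=R[\bZ^n]$ which is not
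    essentially $R$-finitely dominated, although $F\dtensor_L\La_q$ is
    acyclic for all flags $q\neq p$.
  \item Let $\cF$ be any set of cones, finite or not. Conditions
    {\rm(a)} and~{\rm(b)} of the Main theorem are equivalent for all
    $L$ and~$C$ if and only if $\cF$ contains a covering.
  \end{enumerate}
\end{theorem}

In particular, for $n\geq2$ the Main theorem would be false with the
rings $\La_\chi$ of all non-zero characters in place of those of a
covering.

\section{Algebraic examples}

Over a noetherian ring, essential finite domination can be read off
from cohomology. The proof is in \S\ref{sec:final}.

\begin{proposition}
  \label{prop:noetherian}
  Let $R$ be right noetherian. A complex~$C$ of right $L$-modules is
  essentially $R$-finitely dominated if and only if $cL$ is finitely
  generated over~$R$ for every cohomology class~$c$ of~$C$.
\end{proposition}

For other rings, the gap between integral and almost integral elements
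produces new examples.

\begin{example}
  \label{ex:colimit}
  Let $R\subset\bZ[a_1^{\pm1},\dots,a_n^{\pm1},T]$ be generated by the
  monomials $Ta^g$, $g\in\bZ^n$. Make its fraction field~$F$ a module
  over $L=R[\bZ^n]$ by letting $x_i$ act as~$a_i\inv$. Then $F$ is
  essentially $R$-finitely dominated, but is not quasi-isomorphic to a
  filtered colimit of $R$-finitely dominated $L$-complexes.
\end{example}

\begin{proof}
  Let $\sigma=\{\chi\mid\chi(u)\geq0\}$ with $0\neq u\in\bZ^n$.
  In~$\La_\sigma$ we have
  \[(T-Ta^ux^u)\cdot\sum_{k\geq0}Ta^{ku}x^{ku}=T^2 .\]
  The first factor annihilates~$F$. So $T^2$ acts on
  $\mathrm{Tor}^L_*(F,\La_\sigma)$ both as zero and invertibly, and
  these modules vanish. The Main theorem gives the first claim.

  Let $D$ be an $R$-finitely dominated $L$-complex. The action
  of~$x_1\inv$ on $H^*(D)$ is induced by an endomorphism of a finite
  $R$-complex, so satisfies a monic polynomial over~$R$ by the
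  \textsc{Cayley}--\textsc{Hamilton} theorem. Hence each cohomology
  class of a filtered colimit of such complexes is killed by a monic
  polynomial in~$x_1\inv$. The element $1\in F$ is not: setting $T=0$
  in an integral equation for~$a_1$ over~$R$ would give one over~$\bZ$.
\end{proof}

The next two examples explain the form of
Corollary~\ref{cor:unbounded}.

\begin{example}
  ``Contractible'' cannot be replaced by ``acyclic''. Let
  $R=k[\epsilon]/(\epsilon^2)$ for a field~$k$, let $L=R[\bZ^n]$, and
  let $C$ have $L$ in every degree, with differential~$\epsilon$. Every
  $C\otimes_L\La_\sigma$ is acyclic. But $C\otimes_Rk$ has
  infinite-dimensional cohomology in each degree, so $\id_C$ is not
  $R$-finite.
\end{example}

\begin{example}
  ``Homotopy retract'' cannot be replaced by ``homotopy equivalent''.
  For some rings~$R$ the homotopy category of complexes of finite type
  has a non-split idempotent \cite[\S3.1]{BS}. It splits in the
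  homotopy category of all $R$-complexes \cite[Proposition~3.2]{BN}. So
  there is a complex $B\simeq Y\oplus Y'$ of finite type such that $Y$
  is not homotopy equivalent to one of finite type. Put
  $L=R[x^{\pm1}]$. Let $C$ be the mapping cone of a self map of
  $B\otimes_RL$ corresponding to $1-x$ on $Y\otimes_RL$ and to the
  identity on $Y'\otimes_RL$. Then $C$ is of finite type over~$L$, and
  $C\simeq Y$ over~$R$.
\end{example}

\section{Covering spaces of infinite complexes}

Let $X$ be any connected $CW$ complex, and let $N$ be a normal subgroup
of $G=\pi_1X$ with $G/N\cong\bZ^n$. Put $L=\bZ[G]$ and $R=\bZ[N]$. For a
subcomplex $K\subseteq X$ let $C(K)$ be the cellular complex of its
preimage in the universal cover, indexed as a cochain complex, and let
$\bar K$ be its preimage in the cover belonging to~$N$.

\begin{proposition}
  Let $\cF$ be a covering. Then $H_*(X;\La_\sigma)=0$ for all
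  $\sigma\in\cF$ if and only if every finite subcomplex~$K$ lies in a
  finite subcomplex~$K'$ for which $C(K)\to C(K')$ is $\bZ[N]$-finite.
  For such a pair, the image of $H_*(\bar K;\bZ)\to H_*(\bar K';\bZ)$
  is a finitely generated abelian group.
\end{proposition}

\begin{proof}
  The complex $C(X)$ is free and bounded above, and is the directed
  union of the finite complexes~$C(K)$. Apply the Main theorem and
  Lemma~\ref{lem:essential}. For the last claim, tensor the
  factorisation with~$\bZ$ over~$R$.
\end{proof}

With $X=K(G,1)$ this interprets the vanishing of \textsc{Novikov}
homology for groups with no finiteness properties at all.

\part{Conventions. Multi-complexes and cones}

Modules are right modules unless stated otherwise, and differentials
have degree~$1$. A module is regarded as a complex in degree~$0$. We
use two standard facts freely. A map is a homotopy equivalence exactly
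when its mapping cone is contractible. A contractible subcomplex which
is degreewise a direct summand is a direct summand as a complex.

\section{Double complexes. Filtered complexes}

The first lemma is a form of the perturbation lemma. Horizontal and
vertical differentials $d_h$ and~$d_v$ are taken to anti-commute.

\begin{lemma}
  \label{lem:rows}
  Let $D$ be a double complex with finitely many non-zero columns.
  Suppose each row is a direct sum of complexes
  $A^{*,q}\oplus N^{*,q}$, with $N^{*,q}$ contractible. Then $\Tot D$
  is homotopy equivalent to a complex having $\bigoplus_jA^{j,m-j}$ in
  degree~$m$. In particular, $\Tot D$ is contractible if all rows are.
\end{lemma}

\begin{proof}
  Write $N=N'\oplus N''$ as bigraded modules, so that $d_h$ maps $N'$
  isomorphically onto~$N''$. The component $N'\to N''$ of $d=d_h+d_v$
  is $d_h+\nu$, where $\nu$ preserves the column index. Now
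  $d_h\inv\nu$ lowers the column index, so it is nilpotent and
  $d_h+\nu$ is an isomorphism. Hence $d$ is injective on~$N'$, and
  $\Tot D=A\oplus N'\oplus dN'$ as graded modules. Divide by the
  contractible subcomplex $N'\oplus dN'$.
\end{proof}

The second is a version of \textsc{Kelly}'s ghost lemma~\cite{Kelly}.

\begin{lemma}
  \label{lem:ghost}
  Let each of the complexes $X_0,\dots,X_r$ be filtered by subcomplexes
  $F_0\subseteq\dots\subseteq F_r$, with degreewise split inclusions
  and $F_r$ the whole complex. Let $f_i\colon X_{i-1}\to X_i$ be
  filtered maps inducing null-homotopic maps on $F_j/F_{j-1}$ for
  $1\leq j\leq r$. Then $f_r\cdots f_1$ is homotopic to a cochain map
  with image in~$F_0$.
\end{lemma}

\begin{proof}
  Split the filtrations as graded modules. The null-homotopies
  for~$f_i$, together with the zero map on~$F_0$, assemble to a
  filtered map~$s_i$ of degree~$-1$. The cochain map $f_i-ds_i-s_id$
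  sends $F_j$ into~$F_{j-1}$ for $j\geq1$. Compose these $r$ maps.
\end{proof}

\section{Resolutions. Strongly graded rings}
\label{sec:resolutions}

Every complex has a semi-free resolution
\cite[Proposition~6.6]{FHT}, which computes derived tensor products. A
semi-free complex has a basis, divided into stages $0,1,2,\dots$, such
that the differential of a basis element involves earlier stages only.
By induction on the stage, it is the directed union of the subcomplexes
spanned by finite subsets of the basis. We call these its \emph{finite
based subcomplexes}.

A quasi-isomorphism induces a bijection on homotopy classes of maps out
of a finite complex. Hence essential finite domination is invariant
under quasi-isomorphism. Note also that the $R$-finite maps are closed
under homotopy, and under composition with arbitrary cochain maps.

\begin{lemma}
  \label{lem:essential}
  A directed union~$C$ of finite subcomplexes~$P_i$ is essentially
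  $R$-finitely dominated if and only if for each~$i$ some inclusion
  $P_i\subseteq P_j$ is $R$-finite. A finite complex is essentially
  $R$-finitely dominated if and only if it is $R$-finitely dominated.
\end{lemma}

\begin{proof}
  Any map or homotopy from a finite complex to~$C$ has image in
  some~$P_j$. This gives the first claim. For finite~$C$, concentrated
  in degrees $[a,b]$, the condition is therefore that $\id_C$ be
  $R$-finite. Any composite $C\to B\to C$ factors through
  $B^{\geq a}/B^{>b}$, so the condition says that $C$ is a homotopy
  retract of a finite $R$-complex. By \cite[Proposition~3.2]{Ran85}
  this is equivalent to finite domination.
\end{proof}

The following facts are standard, cf.~\cite{Dade}.

\begin{lemma}
  \label{lem:strong}
  Each $L_g$ is finitely generated projective as a left and as a right
  $R$-module. For an $L$-module~$M$, multiplication
  $M\otimes_RL_g\to M$ is bijective.
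\end{lemma}

\begin{proof}
  Write $1=\sum_ju_jv_j$ with $u_j\in L_{-g}$ and $v_j\in L_g$. The
  formulas $a=\sum_j(au_j)v_j$ on~$L_g$ and $b=\sum_ju_j(v_jb)$
  on~$L_{-g}$ provide dual bases. The inverse of multiplication is
  $m\mapsto\sum_jmu_j\otimes v_j$.
\end{proof}

\section{Cones, paths and flags}
\label{sec:cones}

The sets $\sigma^\circ$ are exactly the non-empty subsets of~$V$ defined
by finitely many conditions of the forms
\begin{equation}
  \label{eq:conditions}
  \chi(u)=0\qquad\text{or}\qquad\chi(u)>0\qquad(u\in\bR^n),
\end{equation}
at least one being an inequality. In particular, for each cone there is
a vector~$w$ with $\chi(w)>0$ on~$\sigma^\circ$, and so $\chi(w)\geq0$
on~$\sigma$.

For a flag~$p$ and $u\in\bR^n$, the sign of $p_k(u)$ is eventually
constant. It is the sign of the first non-zero~$\psi_i(u)$, or $0$ if
there is none. A non-empty intersection $\sigma^\circ\cap\tau^\circ$ is
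again of the form~$\rho^\circ$, and $\rho^\circ\subseteq\sigma^\circ$
implies $\La_\sigma\subseteq\La_\rho$. Every flag lies in some
half-space. So the union defining~$\La_p$ is non-empty and directed.

\begin{lemma}
  \label{lem:compact}
  If every flag lies in a member of a set~$\cF$ of cones, then $\cF$
  contains a covering.
\end{lemma}

\begin{proof}
  Otherwise some ultrafilter~$\cU$ on $V\setminus\{0\}$ contains none
  of the sets $\sigma^\circ$, $\sigma\in\cF$. Let $s(u)$ be the sign
  that $\chi(u)$ has for $\cU$-almost all~$\chi$. Then $s(-u)=-s(u)$,
  the set $N=\{u\mid s(u)\geq0\}$ is a convex cone, and $s(e_i)\neq0$
  for some~$i$.

  Put $W_0=\bR^n$. If $s$ is not identically zero on~$W_{i-1}$, then
  $N\cap W_{i-1}$ is a proper convex cone in~$W_{i-1}$. So there is a
  unit vector $v_i\in W_{i-1}$ such that
  $\psi_i=\langle v_i,\cdot\rangle$ is non-negative on it. Put
  $W_i=W_{i-1}\cap\ker\psi_i$. For $u\in W_{i-1}$, the inequality
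  $\psi_i(u)<0$ forces $s(u)<0$, and by symmetry $\psi_i(u)>0$ forces
  $s(u)>0$.

  The process stops with a flag~$p$ such that $s(u)$ is the eventual
  sign of~$p_k(u)$ for all~$u$. Let $p$ lie in $\sigma\in\cF$. Each of
  the finitely many conditions defining~$\sigma^\circ$ then holds
  $\cU$-almost everywhere. So $\sigma^\circ\in\cU$, a contradiction.
\end{proof}

A \emph{$\sigma$-path} is a sequence $0=\gamma_0,\gamma_1,\dots$
in~$\bZ^n$, with steps of the form~$\pm e_i$, such that
$\chi(\gamma_m)$ is bounded below for $\chi\in\sigma$ and tends
to~$\infty$ for $\chi\in\sigma^\circ$. Write $Z$ for
$\bZ[z_1^{\pm1},\dots,z_n^{\pm1}]$, and $Z_\sigma$ for its
\textsc{Novikov} ring.

\begin{lemma}
  \label{lem:paths}
  \begin{enumerate}[{\rm(1)}]
  \item Let $c\colon[0,\infty)\to\bR^n$ be continuous with $c(0)=0$.
    Suppose that $\chi\circ c$ is bounded below for $\chi\in\sigma$ and
    tends to~$\infty$ for $\chi\in\sigma^\circ$. Then some
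    $\sigma$-path stays within bounded distance of the image of~$c$. In
    particular, some $\sigma$-path stays within bounded distance of a
    ray.
  \item For each $\sigma$-path there are $w_1,\dots,w_n\in Z_\sigma$,
    supported on the path, with $\sum_i(1-z_i)w_i=1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Choose $0=t_0<t_1<\cdots$ tending to~$\infty$ with consecutive
  points $c(t_k)$ at distance at most~$1$. Round their coordinates
  down, and join the resulting lattice points by shortest lattice
  paths. For the last claim take $c(t)=tw$, with $w$ as above.

  (2) No point is visited infinitely often, so
  $1=\sum_m(z^{\gamma_m}-z^{\gamma_{m+1}})$ in~$Z_\sigma$. The $m$th
  term is $(1-z_i)z^{\gamma_m}$ if the step is~$e_i$, and
  $-(1-z_i)z^{\gamma_{m+1}}$ if it is~$-e_i$. Collect terms according
  to~$i$.
\end{proof}

\part{Finite domination implies acyclicity}
\label{part:forward}

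In this part we fix a cone~$\sigma$ and write $\La=\La_\sigma$.

\section{Truncated products}

For an $R$-module~$B$ let $\widehat B\subseteq\prod_gB\otimes_RL_g$
consist of the elements with $\sigma$-admissible support.
Multiplication of series makes it a $\La$-module, and there is a
natural $\La$-linear map
\[\eta_B\colon B\otimes_R\La\to\widehat B,\qquad
  b\otimes\sum_ga_g\mapsto\sum_gb\otimes a_g .\]
Both functors are additive and $\eta_R$ is bijective, so $\eta_B$ is
bijective when $B$ is finitely generated projective. For an
$R$-complex~$B$ we apply these constructions degreewise and put
$Q(B)=\Cone(\eta_B)$.

\begin{lemma}
  \label{lem:Q}
  If $f$ is $R$-finite, then $Q(f)$ is null-homotopic over~$\La$.
\end{lemma}

\begin{proof}
  The functor~$Q$ turns $R$-linear homotopies into $\La$-linear ones.
  For $B$ of finite type, $Q(B)$ is the mapping cone of an isomorphism,
  hence contractible.
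\end{proof}

Now let $M$ be an $L$-module. By Lemma~\ref{lem:strong}, the assignment
$m\otimes a\mapsto(ma)z^g$ for $a\in L_g$ identifies $M\otimes_RL$ with
$\bigoplus_gMz^g=M\otimes_\bZ Z$. Here $b\in L_h$ acts by
\[(mz^g)\cdot b=(mb)z^{g+h}.\]
This commutes with multiplication by elements of~$Z$. Thus $Z$ acts
$L$-linearly on $M\otimes_RL$, and hence $\La$-linearly on
$M\otimes_R\La=(M\otimes_RL)\otimes_L\La$.

In the same way $\widehat M$ becomes the module of series
$\sum_gm_gz^g$ with $\sigma$-admissible support. On it the larger
ring~$Z_\sigma$ acts $\La$-linearly. The map $\eta_M$ is $Z$-linear,
being the $\La$-linear extension of the inclusion
$M\otimes_RL\subseteq\widehat M$. All this is natural in $L$-linear
maps. In particular $Z$ acts naturally on $Q(C)$ for $L$-complexes~$C$.

\section{The mapping $n$-torus. Applications}

Let $K$ be the \textsc{Koszul} complex of $1-z_1,\dots,1-z_n$ over~$Z$.
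It is a free resolution of~$\bZ$, concentrated in degrees $-n,\dots,0$.
For a complex~$X$ with an action of~$Z$ put $\T(X)=X\otimes_ZK$. Then
$\T(C\otimes_RL)$ plays the role of the mapping torus of
\cite{HQ2,HQn}.

\begin{lemma}
  \label{lem:torus}
  Let $C$ be a complex of $L$-modules.
  \begin{enumerate}[{\rm(1)}]
  \item The complex $\T(\widehat C)$ is contractible over~$\La$.
  \item If $C$ consists of projective modules, there are $\La$-linear
    homotopy equivalences, natural in~$C$,
    \[\T(Q(C))\longrightarrow\T(C\otimes_R\La)[1]\longrightarrow
      (C\otimes_L\La)[1].\]
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) By Lemma~\ref{lem:paths} the elements $1-z_i$ generate the unit
  ideal of~$Z_\sigma$. So their \textsc{Koszul} complex
  $Z_\sigma\otimes_ZK$ is contractible over~$Z_\sigma$, and
  $\T(\widehat C)=\widehat C\otimes_{Z_\sigma}(Z_\sigma\otimes_ZK)$ is
  contractible over~$\La$.

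  (2) The first map is the degreewise split surjection with kernel
  $\T(\widehat C)$. It is a homotopy equivalence by~(1). For each~$q$,
  the augmented complex
  \[\T(C^q\otimes_RL)=C^q\otimes_\bZ K\longrightarrow C^q\]
  is exact, since $K\to\bZ$ is a homotopy equivalence over~$\bZ$. It is
  bounded and $L$-linear, and its terms are projective by
  Lemma~\ref{lem:strong}. So it is contractible. By
  Lemma~\ref{lem:rows} the natural map $\T(C\otimes_RL)\to C$ has
  contractible mapping cone. Tensoring with~$\La$ and shifting gives
  the second equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}(1)]
  Filter $\T(Q(C_i))$ by the subcomplexes
  \[F_j=Q(C_i)\otimes_ZK^{>-j}\qquad(0\leq j\leq n+1).\]
  The inclusions are degreewise split, and $F_0=0$. Each quotient
  $F_j/F_{j-1}$ is a finite sum of shifted copies of~$Q(C_i)$, and
  $f_i$ induces $Q(f_i)$ on each copy. By Lemmas~\ref{lem:Q}
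  and~\ref{lem:ghost}, the map $\T(Q(f))$ is null-homotopic over~$\La$.
  By Lemma~\ref{lem:torus}(2), so is $f\otimes_L\La$.
\end{proof}

\begin{corollary}
  \label{cor:forward}
  If $C$ is essentially $R$-finitely dominated, then
  $C\dtensor_L\La_\sigma$ and $C\dtensor_L\La_p$ are acyclic for all
  cones~$\sigma$ and all flags~$p$.
\end{corollary}

\begin{proof}
  We may take $C$ semi-free. A cocycle of $C\otimes_L\La_\sigma$ lies
  in $P_0\otimes_L\La_\sigma$ for some finite based subcomplex~$P_0$.
  Lemma~\ref{lem:essential} gives $R$-finite inclusions
  $P_0\subseteq\dots\subseteq P_{n+1}$ of finite based subcomplexes.
  Their composite is $\sigma$-null, so the cocycle is a coboundary. The
  claim for flags follows by taking directed unions.
\end{proof}

\part{Acyclicity implies finite domination}
\label{part:backward}

We resolve $L$ by a complex of length~$n$ in which every term but the
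last is a sum of modules over \textsc{Novikov} rings. For
$L=R[x^{\pm1}]$ this is the sequence
\[0\to L\to R\nov{x}\oplus R\nov{x\inv}\to R[\![x,x\inv]\!]\to0\]
used by \textsc{Fisher}~\cite{Fisher}, following
\textsc{Jaikin-Zapirain}, to reprove \textsc{Ranicki}'s theorem.

\section{Modules indexed by a triangulated sphere}
\label{sec:sphere}

Let $S$ be the boundary of the cube $[-1,1]^n\subset V$. For
$g\in\bZ^n$ put $|g|=\sum_i|g_i|$; this is the maximum of $|\chi(g)|$
on the cube.

Suppose finitely many cones are given. Cut the faces of~$S$ by all
hyperplanes $\chi(u)=0$ for which $u$ occurs in their
descriptions~\eqref{eq:conditions}, and subdivide barycentrically. We
obtain a triangulation~$\Delta$ of~$S$ by affine simplices, in which
each open simplex~$s^\circ$ is contained in or disjoint from each of
the given sets~$\sigma^\circ$. We call $\Delta$ \emph{adapted} to these
cones. Orient its simplices, and count the empty simplex as a member of
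every subcomplex.

For $s\in\Delta$ put
\[E_s=\Big\{\sum_ga_g\in\prod_gL_g\ \Big|\ \text{each $\chi\in s$ is
  bounded below on }\{g\mid a_g\neq0\}\Big\}.\]
This is an $L$-$R$-bimodule. We have $E_s\subseteq E_{s'}$ for
$s'\subseteq s$, and $E_\emptyset=\prod_gL_g$.

\begin{lemma}
  \label{lem:module}
  If $s\neq\emptyset$ and $s^\circ\subseteq\sigma^\circ$, then
  multiplication of series makes $E_s$ a $\La_\sigma$-$R$-bimodule.
  Consequently $f\otimes_LE_s$ is null-homotopic over~$R$ whenever $f$
  is $\sigma$-null.
\end{lemma}

\begin{proof}
  Let $X$ and $Y$ be the supports of elements of $\La_\sigma$
  and~$E_s$. A form $\chi\in s^\circ$ has finite sublevel sets on~$X$
  and is bounded below on~$Y$. So each $g$ is a sum of elements of $X$
  and~$Y$ in finitely many ways only, and the product is defined. The
  same finiteness for three factors gives associativity. As
  $s\subseteq\sigma$, each form in~$s$ is bounded below on $X+Y$, so
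  the product lies in~$E_s$. Finally,
  $f\otimes_LE_s=(f\otimes_L\La_\sigma)\otimes_{\La_\sigma}E_s$.
\end{proof}

For $0\leq j\leq n$ let $E^j$ be the direct sum of the~$E_s$ over the
simplices with $n-j$ vertices. The inclusions, multiplied by the
incidence numbers, define a complex of $L$-$R$-bimodules
\[E=\big(E^0\to E^1\to\dots\to E^n=E_\emptyset\big).\]
Let $\sum_s\epsilon_ss$ be a fundamental cycle in the augmented chain
complex of the sphere~$\Delta$. Then $a\mapsto(\epsilon_sa)_s$ defines a
map of bimodule complexes $\epsilon\colon L\to E$.

\section{Decomposing the resolution. Computations}

For $g\in\bZ^n$ and $t\in\bZ$ let $\Delta(g,t)$ be the subcomplex of
those simplices on which $\chi(g)\geq-t$ throughout. Let $A(g,t)$ be
its augmented integral chain complex, with a simplex having $n-j$
vertices placed in cochain degree~$j$. Then
\begin{equation}
  \label{eq:Et}
  E(t)=\prod_{g\in\bZ^n}L_g\otimes_\bZ A(g,t)
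\end{equation}
is a subcomplex of right $R$-modules of~$E$, and it contains~$E^n$. The
$E(t)$ increase with~$t$, the inclusions are degreewise split, and the
union is~$E$. Since $\chi(h)\geq-|h|$ on~$S$, we have
\begin{equation}
  \label{eq:shift}
  L_h\cdot E(t)\subseteq E(t+|h|).
\end{equation}

The next argument is familiar from the cohomology of line bundles on
toric varieties, cf.~\cite[\S3.5]{Fulton}.

\begin{lemma}
  \label{lem:hemisphere}
  If $|g|\leq t$ then $\Delta(g,t)=\Delta$. If $|g|>|t|$ then $A(g,t)$
  is contractible.
\end{lemma}

\begin{proof}
  The first claim is clear. If $|g|>|t|$, the hyperplane $\chi(g)=-t$
  contains an interior point of the cube. Central projection from this
  point identifies $H=\{\chi\in S\mid\chi(g)\geq-t\}$ with a closed
  hemisphere.

  Each simplex is the join of the face spanned by its vertices in~$H$
  and the face spanned by the others. The second face is disjoint
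  from~$H$. Moving along the join lines towards the first face does not
  decrease~$\chi(g)$, so it defines a deformation retraction of~$H$
  onto $\Delta(g,t)$. Thus $A(g,t)$ is a bounded acyclic complex of
  free abelian groups, and is contractible.
\end{proof}

\begin{proposition}
  \label{prop:resolution}
  For any complex~$C$ of projective $L$-modules, the natural map
  $\id\otimes\epsilon\colon C\to C\otimes_LE$ is a homotopy equivalence
  over~$R$.
\end{proposition}

\begin{proof}
  For $t\geq0$ let $N(t)$ be the mapping cone of the restriction
  $\bigoplus_{|g|\leq t}L_g\to E(t)$ of~$\epsilon$. It is a product of
  complexes indexed by~$g$. Those with $|g|>t$ are contractible by
  Lemma~\ref{lem:hemisphere}. So are the others, because the
  fundamental cycle then gives a homotopy equivalence $\bZ\to A(g,t)$.
  Hence $N(t)$ is contractible over~$R$.

  It follows that $N(t)$ is a direct summand of $N(t+1)$, with
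  contractible complement. So $\Cone(\epsilon)=\bigcup_tN(t)$ is a
  direct sum of contractible $R$-complexes. As $C^q$ is a summand of a
  free module, $C^q\otimes_L\Cone(\epsilon)$ is contractible over~$R$
  for each~$q$. Now apply Lemma~\ref{lem:rows}.
\end{proof}

\begin{proposition}
  \label{prop:finite}
  Let $C$ be a possibly unbounded complex of finitely generated free
  $L$-modules. Then $C\otimes_LE$ has an $R$-subcomplex~$Y$ which
  contains $C\otimes_LE^n$ and is homotopy equivalent to an $R$-complex
  of finite type.
\end{proposition}

\begin{proof}
  Write $C^q=L^{r_q}$, so that $d^q$ is left multiplication by a matrix
  and $C^q\otimes_LE=E^{\oplus r_q}$. Choose integers $\delta_q\geq0$
  such that the entries of~$d^q$ lie in
  $\bigoplus_{|h|\leq\delta_q}L_h$. Define $t_q$ for all $q\in\bZ$ by
  $t_0=0$ and $t_{q+1}=t_q+\delta_q$; these numbers may be negative.

  By~\eqref{eq:shift} the rows $E(t_q)^{\oplus r_q}$ form a double
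  subcomplex. Its totalisation~$Y$ contains $C\otimes_LE^n$.
  In~\eqref{eq:Et}, the factors with $|g|\leq|t|$ form a finite
  $R$-complex by Lemma~\ref{lem:strong}, and the product of the others
  is contractible by Lemma~\ref{lem:hemisphere}. So
  Lemma~\ref{lem:rows} applies to~$Y$.
\end{proof}

\section{Filtering the totalisation. Applications}
\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:maps}(2)]
  By adding complements with zero differential, we can make $C_n$ a
  direct summand of a complex of finitely generated free modules. It is
  enough to treat the composite of~$f$ with the inclusion, so assume
  that $C_n$ itself consists of such modules.

  Let $f_i$ be $\sigma$-null for all $\sigma$ in the covering~$\cF_i$.
  Choose $\Delta$ adapted to $\cF_1\cup\dots\cup\cF_n$, and filter
  $C_i\otimes_LE$ by the subcomplexes
  \[F_j=C_i\otimes_LE^{\geq n-j}\qquad(0\leq j\leq n).\]
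  For $j\geq1$ the quotient $F_j/F_{j-1}$ is, up to shift, the sum of
  the complexes $C_i\otimes_LE_s$ with $s$ having $j$ vertices. Each
  such $s^\circ$ is contained in~$\sigma^\circ$ for some
  $\sigma\in\cF_i$. By Lemma~\ref{lem:module}, $f_i$ induces
  null-homotopic maps on these quotients.

  By Lemma~\ref{lem:ghost}, $f\otimes_LE$ is homotopic over~$R$ to a
  map with image in $C_n\otimes_LE^n$. By
  Proposition~\ref{prop:finite} it factors, up to homotopy, through an
  $R$-complex of finite type. By Proposition~\ref{prop:resolution}, so
  does~$f$.
\end{proof}

\begin{proof}[Proof of the Main theorem and of
  Theorem~\ref{thm:flags}(1)]
  One implication of each is Corollary~\ref{cor:forward}. For the
  converses take $C$ semi-free, and let $P$ be a finite based
  subcomplex. We claim that $P\to C$ is \textsc{Novikov}-null.

  A map from a finite complex to an acyclic one is null-homotopic. This
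  proves the claim under hypothesis~(b). If instead every
  $C\otimes_L\La_p$ is acyclic, it shows that $P\to C$ is
  null-homotopic over every~$\La_p$. A null-homotopy has finitely many
  non-zero matrix entries, so it is defined over $\La_\sigma$ for some
  cone~$\sigma$ in which $p$ lies. These cones include a covering by
  Lemma~\ref{lem:compact}, and the claim follows again.

  The finitely many null-homotopies belonging to the covering involve
  only finitely many basis elements of~$C$. So $P$ is included in a
  finite based subcomplex~$P_1$ by a \textsc{Novikov}-null map.
  Repeating this gives \textsc{Novikov}-null inclusions
  $P\subseteq P_1\subseteq\dots\subseteq P_n$. Their composite is
  $R$-finite by Theorem~\ref{thm:maps}(2), and
  Lemma~\ref{lem:essential} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noetherian}]
  A class $c\in H^q(C)$ is represented by a map $L[-q]\to C$. If $C$ is
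  essentially $R$-finitely dominated, this map is $R$-finite. Then $cL$
  lies in the image of $H^q(B)$ for some $B$ of finite type, and is
  finitely generated.

  Conversely, suppose each $cL$ is finitely generated over~$R$. Take
  $C$ semi-free and use the notation of Part~\ref{part:forward}. The
  left $R$-module~$\La$ is a directed union of products of projective
  modules. It is flat, since products of flat left modules over a right
  noetherian ring are flat~\cite{Chase}. The functor
  $B\mapsto\widehat B$ is exact, being a directed union of products of
  exact functors. Hence $\eta_B$ is bijective for every finitely
  generated $R$-module~$B$.

  By Lemma~\ref{lem:torus}(1), $\T(M\otimes_R\La)$ is therefore acyclic
  for each $L$-module~$M$ which is finitely generated over~$R$. Passing
  to directed unions, this holds for $M=H^q(C)$. Since
  $H^q(C\otimes_R\La)=H^q(C)\otimes_R\La$, the spectral sequence of the
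  finite filtration by \textsc{Koszul} degree shows that
  $\T(C\otimes_R\La)$ is acyclic. Now use Lemma~\ref{lem:torus}(2) and
  the Main theorem.
\end{proof}

\part{Optimality}
\label{part:optimal}

In this part $R$ is commutative and $L=R[\bZ^n]$.

\section{Atiyah classes}

\begin{proposition}
  \label{prop:atiyah}
  For every cone~$\sigma$ there are a ring~$R$ and $n$ composable maps
  of finite $L$-complexes, each null-homotopic over~$R$, whose
  composite is not $\sigma$-null.
\end{proposition}

\begin{proof}
  Let $R=\bZ[t^\lambda\mid\lambda\geq0]$ be the monoid ring of the
  non-negative reals. Let $\Omega$ be the ring of series
  $\sum_{\lambda\in\bR}c_\lambda t^\lambda$ with integer coefficients
  and finitely many terms below any given exponent. Fix
  $\chi\in\sigma^\circ$. Then
  $t^\lambda x^g\mapsto t^{\lambda+\chi(g)}$ defines a ring
  homomorphism $\varphi\colon\La_\sigma\to\Omega$.

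  Choose $b\geq\max_i|\chi(e_i)|$ and put
  $\mu_i=t^bx_i-t^{b+\chi(e_i)}\in L$, so that $\varphi(\mu_i)=0$. Let
  $P$ be the \textsc{Koszul} complex of $\mu_1,\dots,\mu_n$. Its
  differential is $d=\sum_i\mu_i\iota_i$, where the $\iota_i$ are the
  contraction operators on the exterior algebra of~$L^n$. Let
  $\theta_i$ be the $R$-linear operator on~$P$ applying
  $x_i\,\partial/\partial x_i$ to all coefficients. Then
  \[\theta_id-d\theta_i=t^bx_i\iota_i .\]
  The right-hand side is $L$-linear and anti-commutes with~$d$. So it
  is a cochain map $P\to P[1]$, a component of the \textsc{Atiyah}
  class of~$P$, and $\theta_i$ is an $R$-linear null-homotopy of it.

  Suitable shifts of these $n$ maps have composite
  \[\pm t^{nb}x_1\cdots x_n\,\iota_n\cdots\iota_1\colon P\to P[n].\]
  After base change along~$\varphi$ this map is still non-zero, while
  all differentials vanish. Hence it is not $\sigma$-null.
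\end{proof}

\section{Monoid rings from paths. Applications}

\begin{construction}
  \label{con:ring}
  Let $(\Gamma_j)_{j\in J}$ be a family of subsets of~$\bZ^n$
  containing~$0$. Inside
  $\bZ[a_1^{\pm1},\dots,a_n^{\pm1},U,T_j\ (j\in J)]$ let $R$ be the
  subring generated by
  \[U,\qquad Ua_i\quad(1\leq i\leq n),\qquad
    T_ja^g\quad(j\in J,\ g\in\Gamma_j).\]
  It is spanned by the products of these monomials. Therefore:
  \begin{equation}
    \label{eq:monomials}
    \parbox{0.8\textwidth}{\it If $U^ma^g\prod_jT_j^{m_j}\in R$, then
      $g$ is a sum of at most $m$ unit vectors and, for each~$j$, of
      $m_j$ elements of\/~$\Gamma_j$.}
  \end{equation}
  The fraction field~$F$ of~$R$ contains the~$a_i$. Make it an
  $L$-algebra by $x_i\mapsto a_i\inv$. Let $P$ be the \textsc{Koszul}
  complex over~$L$, in degrees $-n,\dots,0$, of the elements
  $\mu_i=U-(Ua_i)x_i$.
\end{construction}

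\begin{lemma}
  \label{lem:null}
  If $\Gamma_j$ contains a $\sigma$-path, then multiplication by~$UT_j$
  on~$P$ is $\sigma$-null, and $F\dtensor_L\La_\sigma$ is acyclic.
\end{lemma}

\begin{proof}
  Take the series~$w_i$ of Lemma~\ref{lem:paths}(2) and substitute
  $a^gx^g$ for~$z^g$. As they are supported in~$\Gamma_j$, the series
  $T_jw_i(ax)$ have coefficients in~$R$, and so lie in~$\La_\sigma$. We
  obtain
  \[UT_j=\sum_i\mu_i\cdot T_jw_i(ax).\]
  Each $\mu_i$ acts null-homotopically on~$P$, whence the first claim.

  The complex $P\otimes_RF$ is the \textsc{Koszul} complex of the
  elements $U(1-a_ix_i)$ over $F[\bZ^n]$, so it is a flat resolution
  of~$F$ over~$L$. Thus $F\dtensor_L\La_\sigma$ is represented by
  $(P\otimes_L\La_\sigma)\otimes_RF$. On this complex $UT_j$ is both
  null-homotopic and invertible.
\end{proof}

We shall use twice that an $R$-finite map from~$L$ to a module~$M$ has
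image inside a finitely generated $R$-submodule. Indeed, homotopic maps
between complexes concentrated in degree~$0$ are equal, so the map
factors through a finitely generated $R$-module~$B^0$.

\begin{proof}[Proof of Theorem~\ref{thm:maps}(3)]
  Proposition~\ref{prop:atiyah} shows that $n+1$ is optimal. Now let
  $\cF$ be a covering. For each $\sigma\in\cF$ choose a $\sigma$-path
  within bounded distance of a ray, and let $\Gamma$ be the union of
  these paths. Apply Construction~\ref{con:ring} to the single
  set~$\Gamma$, with variable~$T$. By Lemma~\ref{lem:null},
  multiplication by~$UT$ on~$P$ is $\sigma$-null for all
  $\sigma\in\cF$.

  Suppose its $(n-1)$st power is $R$-finite. Composing with $L\to P$
  and $P\to H^0(P)=L/(\mu_1,\dots,\mu_n)$, we see that
  $(UT)^{n-1}H^0(P)$ lies in a finitely generated $R$-submodule
  of~$H^0(P)$. Map this to $\bZ[a^{\pm1},U,T]$ by $x_i\mapsto a_i\inv$.
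  It follows that every monomial $(UT)^{n-1}a^g$ is the product of a
  monomial from a fixed finite subset of $\bZ[a^{\pm1},U,T]$ and a
  monomial of~$R$. The latter has degree at most $n-1$ in each of $U$
  and~$T$.

  By~\eqref{eq:monomials}, every $g\in\bZ^n$ is then within bounded
  distance of a sum of at most $n-1$ elements of~$\Gamma$. So $\bZ^n$
  lies within bounded distance of finitely many proper linear subspaces
  of~$\bR^n$, which is absurd.
\end{proof}

\begin{proposition}
  \label{prop:flag}
  For every flag~$p$ there are a domain~$R$ and an $L$-module~$F$, not
  essentially $R$-finitely dominated, such that
  $F\dtensor_L\La_\sigma$ is acyclic whenever $p$ does not lie
  in~$\sigma$.
\end{proposition}

\begin{proof}
  Let $J$ be the set of cones in which $p$ does not lie. For
  $\sigma\in J$, one of the conditions~\eqref{eq:conditions}
  defining~$\sigma^\circ$ fails for~$p_k$ for all large~$k$. We choose
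  a curve accordingly.
  \begin{itemize}
  \item If the condition is $\chi(u)>0$, then $p_k(u)\leq0$ for
    large~$k$. Put $c(t)=tu$.
  \item If it is $\chi(u)=0$, we may change the sign of~$u$ so that
    $p_k(u)<0$ for large~$k$. Put $c(t)=tw+t^2u$, where $\chi(w)>0$
    on~$\sigma^\circ$.
  \end{itemize}
  In both cases $c$ satisfies the hypotheses of
  Lemma~\ref{lem:paths}(1), and $p_k\circ c$ is bounded above for each
  large~$k$. So there is a $\sigma$-path, with image~$\Gamma_\sigma$
  say, on which $p_k$ is bounded above for each large~$k$. Apply
  Construction~\ref{con:ring} to $(\Gamma_\sigma)_{\sigma\in J}$. By
  Lemma~\ref{lem:null}, $F\dtensor_L\La_\sigma$ is acyclic for all
  $\sigma\in J$.

  Suppose $F$ is essentially $R$-finitely dominated. Then $L\to F$ is
  $R$-finite, so all the~$a^g$ lie in one finitely generated
  $R$-submodule of~$F$. Hence there is $0\neq r\in R$ with $ra^g\in R$
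  for all~$g$. As $R$ is spanned by monomials, we may replace $r$ by
  one of its monomials. By~\eqref{eq:monomials},
  \[\bZ^n=X+\Gamma_{\sigma_1}+\dots+\Gamma_{\sigma_m}\]
  for a finite set~$X$ and some $\sigma_1,\dots,\sigma_m\in J$. For
  large~$k$ the non-zero form~$p_k$ is bounded above on the right-hand
  side, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flags}(2) and~(3)]
  (2) Take $F$ from Proposition~\ref{prop:flag}, and let $q\neq p$.
  Identify $V$ with~$\bR^n$ and pad both flags with zeros. Let $u$ be
  the difference of their entries at the first place where they
  disagree. Then $p_k(u)$ and $q_k(u)$ have different eventual signs.
  Let $\sigma^\circ$ consist of the forms~$\chi$ which are positive on
  the first entry of~$q$ and for which $\chi(u)$ has the eventual sign
  of~$q_k(u)$. Then $q$ lies in~$\sigma$, and $p$ lies in no
  cone~$\tau$ with $\tau^\circ\subseteq\sigma^\circ$. The ring $\La_q$
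  is a directed union of rings~$\La_\tau$ of such cones, so
  $F\dtensor_L\La_q$ is acyclic.

  (3) If $\cF$ contains a covering, the equivalence follows from the
  Main theorem and Corollary~\ref{cor:forward}. If it does not, then by
  Lemma~\ref{lem:compact} some flag lies in no member of~$\cF$. The
  module of Proposition~\ref{prop:flag} for this flag satisfies~(b) but
  not~(a).
\end{proof}

\end{document}
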